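\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tV}{\widetilde{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Proportionally Fair Online Allocation\\of Public Goods without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Public goods arrive in $T$ batches of size $L$, and an online algorithm divides
a budget $B$ among them on behalf of $N$ agents. Banerjee, Gkatzelis, Hossain,
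Jin, Micha, and Shah proved that, given good predictions of the agents' total
values, their Set-Aside Greedy algorithm is
$O(\log(2\min\{N,L\}T/B))$-proportionally fair. Their proof builds a dual
certificate for a linear program and analyzes it through the KKT conditions of
each greedy step.

We prove the same theorem, for the same algorithm and with the same constants
and dependence on prediction errors, from a single inequality. Evaluated at
zero, the inequality says that the algorithm stays within budget. Evaluated at
half of a competing allocation, it says that the outcome is fair. The argument
also extends to several budgets.
\end{abstract}

\section{Introduction}

An online algorithm commits resources before it knows what else they could have
bought. This can make its worst-case guarantees very weak, and a growing
literature studies how much a small amount of predicted information can
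help~\cite{MV}. In fair division, one predicted number per agent is often
enough. For \emph{private} goods, an estimate of each agent's total value yields
a logarithmic approximation of the Nash welfare~\cite{BGGJ}.

Banerjee et al.~\cite{BGHJMS} established a guarantee of this kind for
\emph{public} goods, which benefit many agents at once, and for the stronger
objective of proportional fairness. Their model has an overall budget that ties
the rounds together, so the algorithm must sometimes decline to spend. The
analysis then has two tasks: to show that the algorithm declines often enough to
be feasible, and rarely enough to be fair. They accomplish both with a
primal-dual argument. For private goods without a budget, a short direct
analysis has since appeared~\cite{HLSW}. This leads to our question:
\begin{quote}
\emph{Is there an equally direct proof for public goods, with the budget, the
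batches, and the prediction errors all present?}
\end{quote}

\subsection{Our Results}

In Section~\ref{sec:batched}, we give such a proof of the main theorem
of~\cite{BGHJMS}. This is their Theorem~5, together with its version for one
good per round, their Theorem~3.\footnote{Numbering follows the September 2022
arXiv version. We do not revisit the lower bounds in that paper or its separate
result for binary values.} The proof rests on two observations.

First, the algorithm maximizes one concave function, one round at a time: the
logarithmic Nash welfare \emph{minus the price of the budget spent}. An
elementary bound on the final gradient of this function gives an inequality that
contains both the algorithm's spending and the fairness objective. Second,
\emph{half} of any feasible allocation is available to the greedy step in every
round. We can therefore substitute it into the inequality without knowing which
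constraints were tight.

As a result, we need no linear program or dual certificate, no KKT multipliers,
no complementary slackness conditions (Propositions~4--6 of~\cite{BGHJMS}), and
no distinction between rounds that exhaust their capacity and rounds that do
not. We use two facts from calculus: a concave function lies below its tangents,
and at a maximizer its derivative in any feasible direction is nonpositive.

In Section~\ref{sec:packing}, we change the price term and repeat the proof to
handle $k$ packing constraints, a direction proposed in~\cite{BGHJMS}. The
guarantee loses a factor of $O(\log(k+1))$.

\subsection{Related Work}

\textbf{Allocation of private goods.} Set-Aside Greedy originates
in~\cite{BGGJ}; see also~\cite{BKM}. The analysis closest to ours is the
``Fundamental Lemma of Nashian Allocation'' of Huang, Lee, Shu, and
Wang~\cite{HLSW}, which bounds the average utility ratio by the growth of the
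logarithmic Nash welfare without using duality. It concerns private goods in
continuous time with no overall budget. Our key inequality is a counterpart of
their lemma with a price term on each side.

\textbf{Allocation to public goods.} The model, the algorithm, and
Theorem~\ref{thm:main} with its corollary are due to~\cite{BGHJMS}. From their
proof we keep the elementary estimates \eqref{eq:c} and~\eqref{eq:d} and the
idea of telescoping logarithms. Hu, Li, and Wu~\cite{HLW} adapt their arguments
to online selection, where candidates arrive one at a time, and use a potential
to prove feasibility. We know of no earlier proof of the batched theorem other
than the original.

\textbf{Primal-dual analysis.} Following work on matching with concave
returns~\cite{DJ}, Eghbali and Fazel~\cite{EF} analyze greedy algorithms for
concave, possibly non-monotone objectives with diminishing returns. Our
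Lemma~\ref{lem:greedy} is not new: its three steps appear in Section~2 of their
paper, in the course of bounding a Fenchel duality gap. Our contribution is to
show that these steps alone, applied to the priced objective in two directions,
give the whole theorem of~\cite{BGHJMS}. We include every proof.

\section{Model}\label{sec:model}

There are $N$ agents and $T$ rounds, and $[n]$ denotes $\{1,\dots,n\}$. For a
nonnegative vector $\sv$, we write $|\sv|$ for the sum of its entries.
Inequalities between vectors are coordinatewise.

\emph{Online arrivals.} Round $t$ brings $L$ public goods and reveals the value
$v_{i,\ell,t}\ge0$ of each agent $i$ for each good $\ell$ among them.

\emph{Online allocations.} The algorithm responds with an irrevocable
$\xv_t\in\R_+^L$. The allocation $\xv=(\xv_1,\dots,\xv_T)$ is \emph{feasible} if
$|\xv_t|\le1$ for all $t$ and $|\xv|\le B$. Both $T$ and $B$ are known in
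advance. A budget above $T$ can never be spent, so we take $0<B\le T$.

\emph{Linear agent utilities.} Agent $i$ has utility
$u_i(\xv)=\sum_{t,\ell}v_{i,\ell,t}x_{\ell,t}$.

\emph{Predictions.} The total value of agent $i$ is
$V_i=\sum_t\max_\ell v_{i,\ell,t}$, the quantity used in the batched analysis
of~\cite{BGHJMS}. The algorithm is given predictions $\tV_i$ with
\[
V_i/d_i\le\tV_i\le c_iV_i,\qquad\text{where } c_i,d_i\ge1.
\]
We assume $V_i>0$, without which the logarithms in the algorithm are undefined.
Appendix~\ref{app:zero} covers agents who value nothing.

\subsection{Proportional Fairness}

\begin{definition}[Proportional Fairness~\cite{KMT,BGHJMS}]
A feasible allocation $\xv$ is $\beta$-proportionally fair if
$\frac1N\sum_i u_i(\wv)/u_i(\xv)\le\beta$ for all feasible $\wv$.
\end{definition}

Two weaker notions are also standard. We say that $\xv$ is in the
\emph{$\beta$-core} if no group $S$ and feasible $\wv$ satisfy
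$\frac{|S|}{N}u_i(\wv)\ge\beta u_i(\xv)$ for all $i\in S$, strictly for some
$i\in S$. It is a \emph{$\beta$-approximation of the Nash welfare} if
$\prod_i(u_i(\wv)/u_i(\xv))^{1/N}\le\beta$ for all feasible $\wv$.

\section{Batched Arrival of Public Goods}\label{sec:batched}

\subsection{The Set-Aside Greedy Algorithm}

The algorithm outputs $\xv=\yv+\zv$. The \emph{set-aside} part $\yv$ spends a
fixed amount $\rho$ per round on the agents' favorite goods. The \emph{greedy}
part $\zv$ credits each agent with a predicted set-aside utility $\Delta_i$ and
buys goods at a unit price $q$, choosing from a set $K$ in each round. For a
target level $\alpha$, these parameters are
\[
m=\min\{N,L\},\quad \rho=\frac{B}{2T},\quad
\Delta_i=\frac{\rho\tV_i}{m},\quad q=\frac{\alpha}{2B},\quad
K=\{\sv\in\R_+^L:|\sv|\le1-\rho\}.
\]

\begin{algorithm}[ht]
\caption{Set-Aside Greedy~\cite{BGHJMS}}\label{alg:main}
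\begin{algorithmic}[1]
\FOR{$t=1$ to $T$}
\STATE Pick a favorite good of each agent in this round, and let $\yv_t$ divide
$\rho$ equally among the (at most $m$) distinct goods picked.
\STATE Let $\zv_t$ be any maximizer over $\sv\in K$ of
\[
\frac1N\sum_{i=1}^N
\ln\bigl(\Delta_i+u_i(\zv_1,\dots,\zv_{t-1},\sv,\zero,\dots,\zero)\bigr)-q|\sv|.
\]
\STATE Allocate $\xv_t=\yv_t+\zv_t$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

This is Algorithm~3 of~\cite{BGHJMS} with its slack variable
$\lambda=1-\rho-|\sv|$ substituted out. For $L=1$ it also covers their
Algorithm~2. That algorithm sets $z_t=\min\{z^*,1-\rho\}$, where $z^*\ge0$ is
the first point at which the objective above has nonpositive derivative. By
concavity, this choice is a maximizer over $K=[0,1-\rho]$.

\begin{theorem}[{\cite[Theorems~3 and~5]{BGHJMS}}]\label{thm:main}
Let
\begin{equation}\label{eq:alpha}
\alpha\ \ge\ 4\ln\Bigl(\frac{2\min\{N,L\}\,T}{B}\Bigr)
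+\frac4N\sum_{i=1}^N\ln d_i .
\end{equation}
Then the output $\xv$ of Algorithm~\ref{alg:main} is feasible, and every
feasible allocation $\wv^*$ satisfies
\[
\frac1N\sum_{i=1}^N\frac{u_i(\wv^*)}{c_i\,u_i(\xv)}\le\alpha .
\]
\end{theorem}

We record the fairness guarantees that follow before turning to the proof.

\begin{corollary}[\cite{BGHJMS}]
Under \eqref{eq:alpha}, and with $\beta=\alpha\max_ic_i$, the output is
$\beta$-proportionally fair and in the $\beta$-core. It is also an
$\alpha(\prod_ic_i)^{1/N}$-approximation of the Nash welfare.
\end{corollary}

\begin{proof}
For proportional fairness, bound each $c_i$ by the largest one. A group $S$ and
allocation $\wv$ violating the core would give
$\sum_{i\in S}u_i(\wv)/u_i(\xv)>\beta N$, which proportional fairness rules out.
For the Nash welfare, apply the AM-GM inequality to the average in
Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

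Say that a differentiable function $\Psi$ on $\R_+^{LT}$ has \emph{diminishing
returns} if $\nabla\Psi(\zv')\ge\nabla\Psi(\zv)$ whenever $\zv'\le\zv$.

\begin{lemma}[cf.~\cite{EF,HLSW}]\label{lem:greedy}
Let $\Psi$ be concave with diminishing returns and $\Psi(\zero)=0$. Suppose that
each $\zv_t$ maximizes $\Psi(\zv_1,\dots,\zv_{t-1},\sv,\zero,\dots,\zero)$ over
$\sv\in K$. Then $\nabla\Psi(\zv)\cdot\wv\le\Psi(\zv)$ whenever
$\wv_1,\dots,\wv_T\in K$.
\end{lemma}

\begin{proof}
Write $\zv^t=(\zv_1,\dots,\zv_t,\zero,\dots,\zero)$, and let $\nabla_t$ be the
gradient in the coordinates of round~$t$. Then
\[
\nabla_t\Psi(\zv)\cdot\wv_t
\ \overset{(a)}{\le}\ \nabla_t\Psi(\zv^t)\cdot\wv_t
\ \overset{(b)}{\le}\ \nabla_t\Psi(\zv^t)\cdot\zv_t
\ \overset{(c)}{\le}\ \Psi(\zv^t)-\Psi(\zv^{t-1}).
\]
Here $(a)$ holds because $\zv^t\le\zv$ and $\wv_t\ge\zero$; $(b)$ because moving
the maximizer $\zv_t$ toward $\wv_t$ stays in the convex set $K$ and so cannot
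increase $\Psi$; and $(c)$ because $\Psi$ lies below its tangent at $\zv^t$. Sum
over $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound $\Delta_i+u_i(\zv)$ in two ways. In every round, $\yv_t$ puts at
least $\rho/m$ on a favorite good of agent $i$, so
$u_i(\yv)\ge\rho V_i/m\ge\Delta_i/c_i$. As $c_i\ge1$,
\begin{equation}\label{eq:c}
\Delta_i+u_i(\zv)\le c_i\,u_i(\xv).
\end{equation}
Also, $|\zv_t|\le1-\rho$ in every round, so
\begin{equation}\label{eq:d}
\Delta_i+u_i(\zv)\le\rho\tV_i+(1-\rho)V_i\le d_i\tV_i
=\frac{2mT}{B}\,d_i\,\Delta_i .
\end{equation}

Now define $\Psi$ on $\R_+^{LT}$ by
\[
\Psi(\zv)=\frac1N\sum_{i=1}^N\ln\frac{\Delta_i+u_i(\zv)}{\Delta_i}-q|\zv|,
\quad\text{so that}\quad
\nabla\Psi(\zv)\cdot\wv=\frac1N\sum_{i=1}^N\frac{u_i(\wv)}{\Delta_i+u_i(\zv)}-q|\wv|.
\]
This function is concave and vanishes at $\zero$. It has diminishing returns
because the denominators $\Delta_i+u_i(\zv)$ are nondecreasing in $\zv$. The
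greedy objective in round $t$ equals
$\Psi(\zv_1,\dots,\zv_{t-1},\sv,\zero,\dots,\zero)$ up to an additive constant,
so Lemma~\ref{lem:greedy} gives $\nabla\Psi(\zv)\cdot\wv\le\Psi(\zv)$ for the
algorithm's $\zv$. On the left we apply \eqref{eq:c}. On the right,
\eqref{eq:d} and \eqref{eq:alpha} give $\Psi(\zv)\le\alpha/4-q|\zv|$. We obtain
the \textbf{key inequality}:
\begin{equation}\label{eq:key}
\boxed{\ \frac1N\sum_{i=1}^N\frac{u_i(\wv)}{c_i\,u_i(\xv)}+q|\zv|
\ \le\ \frac\alpha4+q|\wv|
\qquad\text{whenever }\wv_1,\dots,\wv_T\in K.\ }
\end{equation}

\emph{Feasibility.} Take $\wv=\zero$. Then $|\zv|\le\alpha/(4q)=B/2$. Since
$|\yv|=\rho T=B/2$ and $|\xv_t|\le\rho+(1-\rho)=1$, the output is feasible.

\emph{Fairness.} Take $\wv=\wv^*/2$, which is allowed because
$|\wv^*_t|/2\le1/2\le1-\rho$. Then
\[
\frac12\cdot\frac1N\sum_{i=1}^N\frac{u_i(\wv^*)}{c_i\,u_i(\xv)}
\le\frac\alpha4+\frac{qB}{2}=\frac\alpha2 . \qedhere
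\]
\end{proof}

\section{Multiple Budgets}\label{sec:packing}

Lemma~\ref{lem:greedy} does not require the price term to be linear, and this
lets the same proof handle several resources. Suppose that good $\ell$ of round
$t$ has a cost $a_{j,\ell,t}\in[0,1]$ in each resource $j\in[k]$, revealed on
arrival. Call $\xv$ feasible if $|\xv_t|\le1$ for all $t$ and
$\av_j\cdot\xv\le B$ for all $j$. Borrowing the exponential prices of online
routing and packing~\cite{AAP,BN}, we set
\[
\Psi_k(\zv)=\frac1N\sum_{i=1}^N\ln\frac{\Delta_i+u_i(\zv)}{\Delta_i}
-\frac{\alpha}{4k}\sum_{j=1}^k\bigl(e_j(\zv)-1\bigr),
\qquad e_j(\zv)=(k+1)^{2\av_j\cdot\zv/B}.
\]
Modify the greedy step of Algorithm~\ref{alg:main} to maximize
$\Psi_k(\zv_1,\dots,\zv_{t-1},\sv,\zero,\dots,\zero)$ over $\sv\in K$. This uses
only information revealed by round $t$.

\begin{theorem}\label{thm:packing}
Under \eqref{eq:alpha}, the output $\xv$ of the modified algorithm is feasible,
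and every feasible $\wv^*$ satisfies
$\frac1N\sum_i\frac{u_i(\wv^*)}{c_iu_i(\xv)}
\le\alpha\bigl(\frac12+\ln(k+1)\bigr)$.
\end{theorem}

\begin{proof}
Each $e_j$ is convex with nondecreasing gradient, so Lemma~\ref{lem:greedy}
applies to $\Psi_k$. Estimates \eqref{eq:c} and \eqref{eq:d} are unchanged.
Writing $e_j=e_j(\zv)\ge1$, the key inequality becomes
\[
\frac1N\sum_{i=1}^N\frac{u_i(\wv)}{c_i\,u_i(\xv)}
+\frac{\alpha}{4k}\sum_{j=1}^k(e_j-1)
\le\frac\alpha4+\frac{\alpha\ln(k+1)}{2kB}\sum_{j=1}^ke_j\,(\av_j\cdot\wv).
\]
At $\wv=\zero$ it gives $\sum_j(e_j-1)\le k$. Hence every $e_j\le k+1$, that is,
$\av_j\cdot\zv\le B/2$. Together with $\av_j\cdot\yv\le|\yv|=B/2$ and
$|\xv_t|\le1$, this proves feasibility. At $\wv=\wv^*/2$ we have
$\av_j\cdot\wv\le B/2$. Since $\sum_je_j\le2k$, the right side is at most
$\frac\alpha4+\frac\alpha2\ln(k+1)$, and doubling gives the claim.
\end{proof}

\section{Discussion and Future Directions}

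\textbf{Inexact Greedy Steps.} The optimality of $\zv_t$ enters only in step
$(b)$ of Lemma~\ref{lem:greedy}. Suppose a numerical solver returns $\zv_t\in K$
for which $(b)$ holds up to an additive $\varepsilon_t$ for all $\wv_t\in K$.
The errors add up, and Theorem~\ref{thm:main} holds, with exact feasibility,
once the right side of \eqref{eq:alpha} is increased by $4\sum_t\varepsilon_t$.

\textbf{The Cost of Several Budgets.} For one budget and $L=1$, the order
$\log(T/B)$ is optimal even with perfect predictions~\cite[Theorem~4]{BGHJMS}.
We do not know whether the product of two logarithms in
Theorem~\ref{thm:packing} is necessary.

\appendix

\section{Agents with Zero Total Value}\label{app:zero}

Suppose that $n_0$ agents have $V_i=0$. Omit their undefined terms from the
greedy objective and from $\Psi$, keeping the factor $1/N$. Each omitted agent
was allotted $\frac1N\ln(2mTd_i/B)\ge\frac{\ln2}{N}$ of the term $\alpha/4$.
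Hence \eqref{eq:key} holds for the sum over the remaining agents, with
$\alpha/4-(n_0\ln2)/N$ in place of $\alpha/4$. Feasibility follows as before,
and the remaining agents contribute at most $\alpha-(2n_0\ln2)/N$ to the average
in Theorem~\ref{thm:main}. Under the convention $0/0=1$ of~\cite{BGHJMS}, the
omitted agents contribute $n_0/N$. Since $2\ln2>1$, the total is still at most
$\alpha$.

\end{document}
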